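\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\z}{{\mathcal Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ot}{\overline\theta}
\newcommand{\op}{\overline\varphi}
\newcommand{\one}{{\bf 1}}
\title[Occupation measure of critical branching systems]{On the occupation measure of critical branching systems under optimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the occupation measure of a bounded set for a critical branching system started from a distant point and conditioned to hit the set. We extend the limit theorem of Le Gall and Merle to super-Brownian motion with a general finite variance mechanism and to branching random walk. For the walk, we give a necessary and sufficient condition on the steps in every dimension. When $d=4$, the conditional law is asymptotically an explicit mixture of exponential laws for every centered step distribution with finite variance. The optimal moment for an exponential limit is $|a|^2\log|a|\log\log|a|$.
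\end{abstract}
\maketitle

\section{Introduction}

A critical branching random walk started far from the origin of $\Z^d$ rarely reaches it. When it does, how many individuals visit the origin? Le Gall and Merle \cite{LM} asked this for centered steps with finite second moments. They solved the corresponding problem for super-Brownian motion, where they found three regimes, and predicted the same behavior for the walk. We determine exactly for which steps the prediction is correct. Our argument also contains their theorem, so we set up both models at once. Write $B(x,r)$ for the open ball and $B_r=B(0,r)$.

In the {\it discrete model}, the offspring law has mean $1$ and variance $\gamma\in(0,\infty)$. The step law $\theta$ is centered, has finite second moments, and its support generates $\Z^d$. We make a linear change of variables so that the covariance matrix is the identity. The walk then lives on a lattice, and $dy$ denotes the measure that gives each lattice point the volume of a cell. The measure $\z$ counts the positions of all individuals, and $K$ is a nonempty finite set. We put $\ot(r)=\theta(\{a:|a|\ge r\})$.

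In the {\it continuous model}, $\z=\int_0^\infty X_t\,dt$, where $X$ is a super-Brownian motion with critical branching mechanism $\psi$. We assume that $\gamma=\psi''(0+)\in(0,\infty)$ and that the Keller--Osserman condition $\int^\infty(\int_0^s\psi)^{-1/2}ds<\infty$ holds. Here $K=B_1$, and by convention $\theta=0$. The setting of \cite{LM} is $\psi(s)=\gamma s^2/2$. For this quadratic mechanism, let $\N_x$ be the excursion measure and ${\mathcal R}$ the support of $\z$. If $d\le3$, then $\z$ has a continuous density $(\ell^y)$ under $\N_x$ \cite{Su}, and by \cite{DIP},
\begin{equation}\label{point}
\N_x(0\in{\mathcal R})=c_*|x|^{-2},\qquad c_*=(8-2d)/\gamma .
\end{equation}

In both models, $\PP_x$ is the law of the system started from $\delta_x$. For $d\le4$, the effect of a single step leading from $x$ to the vicinity of the origin will be measured by
$$D(x)=\int_1^{|x|/2}k_d(s)\,\theta(B(-x,s))\,ds,$$
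where
$$k_1(s)=1,\qquad k_2(s)=\frac{\log 2s}{s},\qquad k_3(s)=\frac1s,\qquad k_4(s)=\frac1{s\log 2s}.$$
For $d=4$ and $r=|x|>2$, let $V_x$ be a random variable in $[0,1]$ such that, for bounded $f$,
$$\EE f(V_x)=\frac{f(1)\,(r^2\log r)^{-1}+\int_1^{r/2}f\big(\frac{\log s}{\log r}\big)\,k_4(s)\,\theta(B(-x,s))\,ds}{(r^2\log r)^{-1}+D(x)}.$$
For $d\ge3$, let $g(x)$ be the Green function of the spatial motion from $x$ to $0$, taken as a density with respect to $dy$. Finally, set $\kappa=\gamma/(4\pi^2)$.

\begin{theorem}\label{main}
Let $\varphi\ge0$ be bounded and measurable, vanish outside $K$, and satisfy $\op=\int\varphi\,dy>0$. Limits are taken as $|x|\to\infty$, and laws under $\PP_x(\cdot\mid\z(K)>0)$.
\begin{enumerate}
\item[\rm(i)] If $d\le3$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] the law of $|x|^{d-4}\langle\z,\varphi\rangle$ converges to that of $\op\,\ell^0$ under $\N_{x_0}(\cdot\mid0\in{\mathcal R})$, where $|x_0|=1$;
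\item[\rm(b)] $\PP_x(\z(K)>0)\sim c_*|x|^{-2}$;
\item[\rm(c)] $D(x)=o(|x|^{-2})$.
\end{enumerate}
For $d=3$, one always has $\PP_x(\z(K)>0)\sim\frac2\gamma(|x|^{-2}+2D(x))$.

\smallskip
\item[\rm(ii)] If $d=4$, one always has
$$\PP_x(\z(K)>0)\sim\frac2\gamma\Big(\frac1{|x|^2\log|x|}+D(x)\Big)$$
and, for every $\lambda>0$,
$$\EE_x\Big[\exp\Big(-\lambda\frac{\langle\z,\varphi\rangle}{\log|x|}\Big)\Bigm|\z(K)>0\Big]-\EE\Big[\frac1{1+\lambda\kappa\op\,V_x}\Big]\longrightarrow0 .$$
In particular, the law of $\langle\z,\varphi\rangle/\log|x|$ converges to the exponential law with mean $\kappa\op$ if and only if $V_x\to1$ in probability.

\smallskip
\item[\rm(iii)] If $d\ge5$, then $\PP_x(\z(K)>0)/g(x)$ always stays between two positive constants. If
\begin{equation}\label{ratio}
g(x+y)/g(x)\longrightarrow1\quad\hbox{for every }y,
\end{equation}
this quotient has a limit and the law of $\langle\z,\varphi\rangle$ converges. Conversely, in the discrete model, convergence of this law for all $K$ and $\varphi$ implies \eqref{ratio}.
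\end{enumerate}
\end{theorem}

In the continuous model, $D=0$, $V_x=1$ and \eqref{ratio} holds. The three limit laws of \cite{LM} are therefore valid for every $\psi$ as above. For the walk, the criteria yield the best possible moment assumptions. For large $r$, set
$$\rho_1(r)=r^3,\qquad \rho_2(r)=r^2(\log r)^2,\qquad \rho_3(r)=r^2\log r,$$
$$\rho_4(r)=r^2\log r\,\log\log r,\qquad\rho_d(r)=r^{d-2}\quad(d\ge5).$$

\begin{corollary}\label{cor}
If $\ot(r)=o(1/\rho_d(r))$, in particular if $\theta$ has a finite $\rho_d$-moment, then the criterion of Theorem \ref{main} holds: that is, {\rm(c)} when $d\le3$, $V_x\to1$ when $d=4$, and \eqref{ratio} when $d\ge5$. If $\rho\ge0$ is nondecreasing and $\rho=o(\rho_d)$, there is a symmetric $\theta$ with $\sum_a\theta(a)(|a|^2+\rho(|a|))<\infty$ for which the criterion fails.
\end{corollary}

Thus finite second moments are not sufficient, in any dimension.

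The closest earlier work is that of Chen and Lin \cite{CL}, who proved the discrete limit laws for finite offspring variance. They assume that $\ot(r)=o(r^{-4})$ when $d\le3$, that $\theta$ is symmetric with finite support when $d=4$, and that $\ot(r)=O(r^{-d})$ when $d\ge5$. The hitting probability was obtained by Le Gall and Lin \cite{LL} for $d\le3$ when $\ot(r)=o(r^{-4})$, and by Zhu \cite{Z3} for $d=4$ under an exponential moment. For $d\ge5$ it is due to Zhu \cite{Z1}, and to Aurillard \cite{Au} under a moment of order $d-1$. Theorem \ref{main} weakens each of these assumptions on $\theta$. The exponent $d-2$ is the one known for the Green function \cite{Uc}. We do not treat offspring laws with infinite variance; see \cite{Au} for hitting probabilities in that case.

Our proof is based on the semilinear equation satisfied by the Laplace functional. Such equations have a long history in this subject, see \cite{DIP,LG,LS,BHJ}, and the logarithmic decay of solutions in the critical dimension goes back to \cite{Ve,DIP}. The main point here is to obtain $L^p$ estimates at every scale from second moments alone, and then to extract from the equation the exact contribution of one large step.

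\section{Preliminary remarks}

We write $\lesssim$ and $\asymp$ for bounds up to constants that depend only on the model, $K$ and $\varphi$. The $L^p$ norm on $\{|y|\ge s\}$ is denoted by $\|\cdot\|_{p,s}$. When functions on the lattice are rescaled, they are viewed as functions on $\R^d$ that are constant on cells. Annuli are centered at $0$ and have positive inner radius.

\subsection{The equation}
In the discrete model, put $\Theta f(x)=\sum_a\theta(a)f(x+a)$, $\LL=\Theta-I$, and
$$w_\lambda(x)=1-\EE_x[e^{-\lambda\langle\z,\varphi\rangle}],\qquad u(x)=\PP_x(\z(K)>0).$$
In the continuous model, put $\Theta=0$, $\LL=\frac12\Delta$, and
$$w_\lambda(x)=-\log\EE_x[e^{-\lambda\langle\z,\varphi\rangle}],\qquad u(x)=-\log\PP_x(\z(K)=0).$$
We have $w_\lambda\le u$. Since $\z$ is a finite measure, $\sup w_\lambda\to0$ as $\lambda\to0$, and $w_\lambda$ vanishes at infinity. So does $u$ (see below for the continuous model). Hence, as $|x|\to\infty$, we have $\PP_x(\z(K)>0)\sim u(x)$ and, uniformly in $\lambda$,
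\begin{equation}\label{laplace}
1-\EE_x[e^{-\lambda\langle\z,\varphi\rangle}\mid\z(K)>0]\sim w_\lambda(x)/u(x).
\end{equation}
We claim that $w=w_\lambda$ and $w=u$ are bounded solutions of
\begin{equation}\label{eq}
\LL w=\Psi(w)-q,
\end{equation}
where $\Psi$ is continuous and positive on $(0,\infty)$, $\Psi(s)\sim\gamma s^2/2$ at $0$, and $q\ge0$ is bounded and supported in a fixed ball $B_R$. Moreover, $q=(1+o(1))\lambda\varphi$ for $w_\lambda$ as $\lambda\to0$. We write $Q=\int q\,dy$, and note that $\Psi(w)\asymp w^2$.

In the discrete model, let $1-F(1-s)$ be the offspring generating function. Then $F$ is increasing and $F(s)=s-\gamma s^2/2+o(s^2)$. The branching property gives
$$w_\lambda=1-e^{-\lambda\varphi}(1-F(\Theta w_\lambda)),$$
and the same for $u$ with $\lambda\varphi$ replaced by $\infty\cdot\one_K$. Put $\Psi(s)=F^{-1}(s)-s$ for $s\le F(1)$, and $\Psi(s)=1-F(1)$ for $s\geq F(1)$. Then $q=\Psi(w)-\LL w$ equals $F^{-1}(w)-\Theta w$ where $w\le F(1)$, and is positive where $w>F(1)$. The claim follows.

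In the continuous model, \eqref{eq} holds for $w_\lambda$ with $\Psi=\psi$ and $q=\lambda\varphi$, see \cite{LG}. The function $u$ is the increasing limit of the functions $w_\lambda$ associated with $\varphi=\one_K$. By the Keller--Osserman bound \cite{Ke}, it is finite outside $\overline B_1$, solves $\LL u=\psi(u)$ there, and vanishes at infinity. It is radial, hence nonincreasing in $|x|$ by the maximum principle. Inside $B_2$ we redefine $u$ to be the concave radial quadratic polynomial that makes it $C^1$. The claim then holds for $u$, and $u\ge w_\lambda$ outside $B_2$.

For $\delta>0$, the function $(w-\delta)^+$ has compact support and satisfies Kato's inequality $\LL(w-\delta)^+\ge\one_{\{w>\delta\}}\LL w$. Integrating and letting $\delta\to0$, we get
\begin{equation}\label{mass}
\int\Psi(w)\,dy\le Q .
\end{equation}
Let $(\xi_t)$ be the L\'evy process with generator $\LL$ started at $0$, let $p_t$ be its density, and let $P_tf(x)=\int p_t(y-x)f(y)dy$. For $d\ge3$ we have $g(x)=\int_0^\infty p_t(-x)dt$. Dynkin's formula gives
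\begin{equation}\label{dynkin}
w=P_Tw+\int_0^TP_t(q-\Psi(w))\,dt,\qquad\hbox{and}\qquad w=g*(q-\Psi(w))\ \hbox{ if }d\ge3 .
\end{equation}

\subsection{The transition kernel}
Let $n_t$ be the Brownian density. By the local limit theorem \cite[\S7]{Sp} and Scheff\'e's lemma, $t^{d/2}p_t(\sqrt t\,\cdot)\to n_1$ in every $L^p$, $1\le p\le\infty$. For all $t>0$,
\begin{equation}\label{kernel}
\|p_t\|_p\lesssim t^{-\frac d2(1-\frac1p)},\qquad\|p_t(\cdot+y)-p_t\|_p\lesssim|y|\,t^{-\frac12-\frac d2(1-\frac1p)} .
\end{equation}
To prove the second bound on the lattice, take $y$ in the support of $\theta$. The number of steps equal to $y$ is Poisson, which gives the bound $C_yt^{-1/2}$ for $p=1$. Every lattice point $y$ is a signed sum of $O(|y|)$ points from a fixed finite part of the support, so the case $p=1$ follows. Convolution with $p_{t/2}$ gives the other cases.

If $|\xi_t|\ge s$, the increment over one half of $[0,t]$ has size at least $s/2$. Therefore
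\begin{equation}\label{split}
p_t\one_{B_s^c}\le2\,(p_{t/2}\one_{B^c_{s/2}})*p_{t/2},\qquad\|p_{t/2}\|_{1,s/2}\lesssim t/s^2 .
\end{equation}

\subsection{Isolating one large step}
Here $d\le4$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $B_{1/4}$ and to $1$ outside $B_{1/2}$. For $r\ge4R$ and $T\le r^2$, put
$$\chi_r=\chi(\cdot/r),\qquad w^0=w\one_{B_{r/8}},\qquad w^1=w-w^0,\qquad J_T=\int_0^TP_t(\chi_r\Theta w^0)\,dt.$$
Only steps of size at least $r/8$ contribute to $\chi_r\Theta w^0$, so that
\begin{equation}\label{Jp}
\|J_T\|_p\le\ot(r/8)\int_0^T\|P_tw^0\|_p\,dt .
\end{equation}

\begin{lemma}\label{local}
{\rm(a)} Suppose that $\|w\|_{5,r/8}\lesssim r^{d/5}h$ for a number $h\lesssim r^{-2}$. Then, for $|x|\ge r/2$ and $T=\varepsilon r^2\le r^2$,
$$|w(x)-P_T(\chi_rw)(x)-J_T(x)|\lesssim\varepsilon^{1/10}h .$$
{\rm(b)} If $d\le3$, then $\|w\|_{5,r/2}\lesssim r^{-3d/10}\|w\|_{2,r/8}+\|J_{r^2}\|_5$.
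\end{lemma}

\begin{proof}
Since $\chi_rq=0$, Dynkin's formula gives
$$\chi_rw=P_T(\chi_rw)-\int_0^TP_t(\chi_r\Psi(w))\,dt+\int_0^TP_t{\mathcal K}\,dt,\qquad{\mathcal K}=\chi_r\LL w-\LL(\chi_rw).$$
On the lattice, ${\mathcal K}(y)=\sum_a\theta(a)(\chi_r(y)-\chi_r(y+a))w(y+a)$. The part coming from $w^0$ is $\chi_r\Theta w^0$, which produces $J_T$. The contribution of $w^1$ to $P_t{\mathcal K}(x)$ is
$$\int w^1(z)\sum_a\theta(a)\,p_t(z-x-a)\,(\chi_r(z-a)-\chi_r(z))\,dz .$$
Add and subtract $p_t(z-x)$ in the sum, and use that $\theta$ is centered. The absolute value of this integral is then at most $\int w^1(z)\Lambda_t(z-x)dz$, where
$$\Lambda_t=Cr^{-1}\sum_a\theta(a)|a|\,|p_t(\cdot-a)-p_t|+Cr^{-2}p_t .$$
In the continuous model, an integration by parts gives the same bound with $\Lambda_t=Cr^{-1}|\nabla p_t|+Cr^{-2}p_t$. In both cases, \eqref{kernel} shows that
$$\|\Lambda_t\|_p\lesssim r^{-1}t^{-\frac12-\frac d2(1-\frac1p)},\qquad t\le r^2.$$
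Under the assumption of (a), H\"older's inequality bounds the $\Lambda$ term by $C\varepsilon^{1/2-d/10}h$ and the $\Psi$ term by $C\varepsilon^{1-d/5}r^2h^2$. This proves (a). For (b), take $T=r^2$, discard the $\Psi$ term, and apply Young's inequality with $p=10/7$. The time integral converges because $\frac12+\frac{3d}{20}<1$.
\end{proof}

For $s\ge1$, define
$$h(s)=\frac{c_*}{s^{2}}\quad(d\le3),\qquad h(s)=\frac{\tau(s)}{2\pi^2s^2},\quad\tau(s)=\frac1{Q^{-1}+\kappa\log s}\quad(d=4),$$
and $H(s)=s^{-d}\int_0^sh(v\vee1)v^{d-1}dv$. The mass $Q$ will always stay bounded, so $\tau(s)\le\tau(s')(1+C\log(s'/s))$ for $s\le s'$. It follows that
\begin{equation}\label{doubling}
h\lesssim H,\qquad H(s')\le H(s)\lesssim(s'/s)^{11/5}H(s')\quad(1\le s\le s').
\end{equation}
Moreover $H\asymp h$ when $d=3,4$, and $sH(s)\asymp k_d(s)$ when $d\le3$. Consider the following properties:
\begin{itemize}
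\item[(A)] $\ot(r)\,r^2H(r)=o(h(r))$ as $r\to\infty$;
\item[(B$_p$)] $\sup w\lesssim h(1)$, and $\|w\|_{p,s}\lesssim s^{d/p}h(s)$ for all $s\ge1$;
\item[(C)] $w(s\,\cdot)/h(s)\to|\cdot|^{-2}$ in $L^1$ of every annulus as $s\to\infty$.
\end{itemize}
Property (A) is automatic when $d=3,4$, since $\ot(r)=o(r^{-2})$. If (B$_p$) holds, then
\begin{equation}\label{avg}
\int_{B_s}w\,dy\lesssim s^dH(s)\quad(s\ge1),\qquad\|P_tw\|_\infty\lesssim H(\sqrt t\vee1).
\end{equation}
The first bound comes from H\"older's inequality on dyadic annuli. For the second, split $w$ at radius $\sqrt t$ and use \eqref{kernel}.

\begin{lemma}\label{profile}
Assume {\rm(A)}, {\rm(B$_5$)} and {\rm(C)}, and let $r=|x|\to\infty$. If $d\le3$, there are constants $c,C>0$ such that
\begin{equation}\label{twosided}
cD(x)-o(h(r))\le w(x)-h(r)\le CD(x)+o(h(r)).
\end{equation}
If $d=3$ or $4$,
\begin{equation}\label{exact}
w(x)\sim h(r)+\frac2{d-2}\int_1^{r/2}s\,h(s)\,\theta(B(-x,s))\,ds .
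\end{equation}
The latter holds uniformly over any family of solutions for which the assumptions are uniform.
\end{lemma}

\begin{proof}
Take $T=\varepsilon r^2$. By (B$_5$), (C) and the local limit theorem,
$$P_T(\chi_rw)(x)/h(r)=n_\varepsilon*(\chi|\cdot|^{-2})(x/r)+o(1),$$
and the first term on the right tends to $1$ as $\varepsilon\to0$. Next,
$$J_T(x)=\sum_{|a|\ge r/8}\theta(a)\int_0^Tdt\int p_t(y-x)\chi_r(y)w^0(y+a)\,dy .$$
Put $I(y)=\int_0^{r^2}P_tw(y)dt$. The double integral differs from $I(x+a)$ by $O_\varepsilon(r^2H(r))$, as one sees by making three changes.
\begin{itemize}
\item Replacing $\chi_r$ by $1$ only affects points with $|y-x|\ge r/2$. By \eqref{split}, \eqref{avg} and \eqref{doubling}, it costs $C\int_0^{r^2}tr^{-2}H(\sqrt t\vee1)dt\lesssim r^2H(r)$.
\item Replacing $w^0$ by $w$ costs $C\int_0^{r^2}t^{-d/10}\|w\|_{5,r/8}\,dt\lesssim r^2h(r)$.
\item Replacing $T$ by $r^2$ costs $Cr^2H(\sqrt T)$.
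\end{itemize}
Splitting $w$ at radius $s/2$ and using the first two of these estimates at scale $s$, we also get
\begin{equation}\label{short}
\int_0^{s^2}P_tw(y)\,dt\lesssim s^2H(s)\qquad\hbox{for }1\le s\le|y|\vee1 .
\end{equation}
(For $s\le2$, this follows from the bound on $\sup w$.) In particular, $I(y)\lesssim r^2H(r)$ when $|y|>r/2$. We now apply Lemma \ref{local}(a) and (A), and let $r\to\infty$, then $\varepsilon\to0$. This yields
\begin{equation}\label{onejump}
w(x)=h(r)+\sum_{|x+a|\le r/2}\theta(a)I(x+a)+o(h(r)).
\end{equation}
If $\sigma=|y|\vee1\le r/2$, then \eqref{short} gives
\begin{equation}\label{I}
I(y)=\int_\sigma^r2s\,P_{s^2}w(y)\,ds+O(\sigma^2H(\sigma)).
\end{equation}
Also, for $0\le j(s)\lesssim sH(s)$, Fubini's theorem and (A) give
\begin{equation}\label{fubini}
\sum_{|x+a|\le r/2}\theta(a)\int_{|x+a|\vee1}^rj(s)\,ds=\int_1^{r/2}j(s)\,\theta(B(-x,s))\,ds+o(h(r)).
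\end{equation}

Let $d\le3$. Applying (C) on dyadic annuli, we see that $\int_{B_s}w\gtrsim s^dH(s)$ for large $s$. By the local limit theorem and \eqref{avg}, $P_{s^2}w(y)\asymp H(s)$ for $s\ge\sigma\vee s_0$, where $s_0$ is a constant. Hence $I(y)\asymp\int_\sigma^rsH(s)ds$ for large $r$, and \eqref{twosided} follows from \eqref{onejump} and \eqref{fubini}.

Let $d=3$ or $4$. As $s/\sigma\to\infty$,
$$P_{s^2}w(y)/h(s)\longrightarrow\int n_1(z)|z|^{-2}dz=\frac1{d-2}.$$
Indeed, (C) and the local limit theorem apply on $\{s/L\le|z|\le Ls\}$. By \eqref{avg} and (B$_5$), the inner and outer regions contribute $O(L^{11/5-d})$ and $O(L^{d/5-2})$. Furthermore,
$$\frac1{\sigma^2h(\sigma)}\int_\sigma^rsh(s)\,ds\ge\int_1^{r/\sigma}\frac{dv}{v(1+C\log v)},$$
which tends to infinity with $r/\sigma$. So \eqref{I} gives $I(y)\sim\frac2{d-2}\int_\sigma^rsh(s)ds$ as $r/\sigma\to\infty$. When $r/\sigma$ is bounded, both sides are $O(r^2h(r))$, and such terms are negligible in \eqref{onejump} by (A). With \eqref{fubini}, this proves \eqref{exact}.
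\end{proof}

\subsection{An example}\label{example}
Let $\rho$ be as in Corollary \ref{cor}. Choose integers $l_k$ growing so fast that $\rho(kl_k)+l_k^2\le4^{-k}\rho_d(l_k)$ and $l_{k+1}/l_k\to\infty$, and that $m_k=2^k/\rho_d(l_k)$ satisfies $m_1\le1/8$ and $m_{k+1}\le m_k/2$. Give mass $m_k$ to each of the points $\pm(l_k,0,\dots,0)$ of $\Z^d$, and share the remaining mass equally among the neighbors of $0$. This law has the moments required in Corollary \ref{cor}. Let $x_k$ be the image of $(l_k,0,\dots,0)$ under our change of variables, and $r_k=|x_k|$. For every $\delta>0$ and all large $k$,
\begin{equation}\label{lacunary}
\theta(-x_k)=m_k,\qquad\ot(\delta r_k)\le4m_k,\qquad\hbox{and}\qquad m_k\rho_d(r_k)\to\infty .
\end{equation}
We show below that the criterion fails for this law.

\section{Low dimensions}

In this section $d\le3$. Consider solutions $w^{(r)}$ of \eqref{eq}, and set $W_r(y)=r^2w^{(r)}(ry)$. Suppose that, for every $\delta>0$,
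\begin{equation}\label{comp}
\|W_r\|_{2,\delta}=O(1),\qquad\|J\|_5=o(r^{d/5-2}),
\end{equation}
where $J$ is built from $w^{(r)}$ at scale $\delta r$ with $T=(\delta r)^2$. By Lemma \ref{local}(b), $\|W_r\|_{5,\delta}$ is then bounded for every $\delta$. By Lemma \ref{local}(a) and the local limit theorem, $W_r$ is within $O(\varepsilon^{1/10})+o(1)$, in $L^2$ of an annulus, of the convolution of a fixed Gaussian kernel with a function bounded in $L^5$. Hence every sequence $r\to\infty$ has a subsequence along which $W_r$ converges in $L^2$ of every annulus.

To identify limits, take $\eta\in C_c^\infty(\R^d)$ and $\eta_r=\eta(\cdot/r)$. Then
\begin{equation}\label{test}
r^{4-d}\int\eta_r\,(\Psi(w)-q)\,dy=r^{4-d}\int w\,\LL^*\eta_r\,dy .
\end{equation}
Moreover, $r^2(\LL^*\eta_r)(r\,\cdot)\to\frac12\Delta\eta$ in $L^2(\R^d)$. This follows from Taylor's formula and dominated convergence in $a$, because $r^2(\eta(\cdot-a/r)-\eta+a\cdot\nabla\eta/r)$ has norm $O(|a|^2)$.

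Put $U_\alpha(y)=\N_y(1-e^{-\alpha\ell^0})$. The next lemma needs no extra assumption on $\theta$.

\begin{lemma}\label{small}
Let $\lambda>0$ and $\alpha=\lambda\op$, and take $w^{(r)}=w_{\lambda r^{d-4}}$. Then $W_r\to U_\alpha$ in $L^2_{\rm loc}(\R^d)$, and $r^2w^{(r)}(x)\to U_\alpha(x_0)$ as $r=|x|\to\infty$. As $\alpha\uparrow\infty$, $U_\alpha\uparrow c_*|\cdot|^{-2}$.
\end{lemma}

\begin{proof}
Here $Q\sim\alpha r^{d-4}$, so \eqref{mass} gives $\|w^{(r)}\|_2=O(r^{d/2-2})$. Thus $W_r$ is bounded in $L^2(\R^d)$. By \eqref{Jp}, \eqref{kernel} and Young's inequality, $\|J\|_p=o(r^{d/p-2})$ for $p=5$ and $p=\infty$. In particular, \eqref{comp} holds. The bound $w\le P_{r^2}w+\int_0^{r^2}P_tq\,dt$ and \eqref{kernel} show that $W_r$ is also bounded in $L^{5/2}(\R^d)$, since $3d/10<1$. So subsequences converge in $L^2_{\rm loc}(\R^d)$, and by \eqref{test} every limit $U\ge0$ satisfies
$$\Delta U=\gamma U^2-2\alpha\delta_0 .$$
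If $U'$ is another such limit, Kato's inequality gives $\Delta|U-U'|\ge\gamma|U-U'|^2$. By a lemma of Brezis \cite{Br}, a nonnegative $v\in L^2_{\rm loc}(\R^d)$ with $\Delta v\ge v^2$ vanishes. Hence $U$ is unique, and depends only on $\alpha$ and $\gamma$. It is radial, and smooth away from $0$. Lemma \ref{local}(a) and the bound on $\|J\|_\infty$ give
$$r^2w^{(r)}(x)=n_\varepsilon*(\chi U)(x/r)+O(\varepsilon^{1/10})+o(1),$$
so $r^2w^{(r)}(x)\to U(x_0)$.

To identify $U$, apply this to the quadratic continuous model. By scaling, $W_r(y)=\N_y(1-\exp(-\lambda r^d\langle\z,\varphi(r\,\cdot)\rangle))$ in that case. For $y\ne0$ this tends to $U_\alpha(y)$, by continuity of the density and because $\N_y(\z(B_{|y|/2})>0)<\infty$.

Finally, $U_\alpha(y)\uparrow\N_y(\ell^0>0)$. By scaling and \eqref{point}, the limit is $c|y|^{-2}$ with $0<c\le c_*$. It solves $\Delta U=\gamma U^2$ away from $0$, which forces $c=c_*$.
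\end{proof}

The limit law in (a) has Laplace transform $1-U_{\lambda\op}(x_0)/c_*$. So Lemma \ref{small} and \eqref{laplace} prove that (a) and (b) are equivalent.

\begin{lemma}\label{hitlow}
If {\rm(A)} holds, then $u$ satisfies {\rm(B$_5$)} and {\rm(C)}. Each of the statements {\rm(b)} and {\rm(c)} of Theorem \ref{main} implies {\rm(A)}.
\end{lemma}

\begin{proof}
Assume (A). Testing \eqref{eq} against $1-\chi_r$ and using \eqref{mass}, we get
$$\int\chi_r\Psi(u)\,dy\le\int u\,\LL^*\chi_r\,dy .$$
Now $\LL^*\chi_r$ is nonpositive outside $B_{r/2}$, at most $Cr^{-2}$ everywhere, and at most $\ot(r/8)$ on $B_{r/8}$. Put $Y(r)=1+\sup_{1\le s\le r}s^{4-d}\|u\|^2_{2,s}$, which is finite by \eqref{mass}. The Cauchy--Schwarz inequality on dyadic annuli gives
$$r^{4-d}\|u\|_{2,r/2}^2\lesssim Y(r/8)^{1/2}\big(1+\ot(r/8)\,r^4H(r)\big)\lesssim Y(r/8)^{1/2}.$$
Hence $Y\lesssim Y^{1/2}$, so $Y$ is bounded and (B$_2$) holds. By \eqref{Jp}, \eqref{avg}, \eqref{doubling} and the inequality $\|P_tu^0\|_5\le\|P_tu\|_\infty^{4/5}\|u^0\|_1^{1/5}$,
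$$\|J_{r^2}\|_5\lesssim\ot(r/8)\,r^{2+d/5}H(r)=o(r^{d/5-2}).$$
So \eqref{comp} holds with $w^{(r)}=u$, and (B$_5$) follows.

Let $U$ be a subsequential limit of $r^2u(r\,\cdot)$, and let $\eta$ vanish on $B_{2\delta}$. The left side of \eqref{test} tends to $\frac\gamma2\int\eta U^2$. On the right side, the region $|y|\ge\delta r$ contributes $\frac12\int U\Delta\eta$ in the limit. The remaining part is
$$S_r(\eta)=r^{4-d}\int_{B_{\delta r}}u(y)\sum_a\theta(a)\,\eta_r(y-a)\,dy=O\big(r^4H(r)\ot(\delta r)\big)=o(1).$$
Thus $\Delta U=\gamma U^2$ on $\R^d\setminus\{0\}$. The function \eqref{point} is the maximal nonnegative solution of this equation \cite[Chapter VI]{LG}, so $U\le c_*|\cdot|^{-2}$. The reverse inequality follows from $u\ge w_\lambda$ and Lemma \ref{small}. This proves (C).

Next assume (b). Then $r^2u(r\,\cdot)\to c_*|\cdot|^{-2}$ in $L^2(B_\delta^c)$. The limit solves $\Delta U=\gamma U^2$, so the same computation now shows that $S_r(\eta)\to0$. Take $\delta=1/8$ and $\eta\ge0$ equal to $1$ on $\{1/2\le|y|\le3\}$. Since $\int_{B_{r/8}}u\gtrsim r^dH(r)$, we obtain
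\begin{equation}\label{shell}
\theta(\{r\le|a|\le2r\})=o\big(r^{-4}/H(r)\big).
\end{equation}
Statement (c) also implies \eqref{shell}. Indeed, $D(x)\gtrsim|x|^2H(|x|)\,\theta(B(-x,|x|/4))$, and a bounded number of these balls cover the annulus. Summing \eqref{shell} over dyadic scales with the help of \eqref{doubling} gives (A).
\end{proof}

By Lemma \ref{hitlow}, either of (b) and (c) allows us to apply \eqref{twosided} to $u$, and \eqref{twosided} shows that they are equivalent. When $d=3$, (A) always holds and \eqref{exact} gives the last assertion of part (i).

For Corollary \ref{cor}, note that $\int_1^{r/2}k_d(s)ds\asymp\rho_d(r)/r^2$. Hence $r^2D(x)\lesssim\ot(r/2)\rho_d(r)$ for $r=|x|$. In the example, on the other hand, $r_k^2D(x_k)\gtrsim m_k\rho_d(r_k)\to\infty$.

\section{High dimensions}

In this section $d\ge5$. On the lattice, $g\ge P_1g$ and $p_1>0$, so $g(x+y)\le C_y\,g(x)$. In both models, \eqref{dynkin} therefore gives $w\le g*q\lesssim\|q\|_\infty(g\wedge1)$.

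\begin{lemma}\label{threeG}
We have $\int_{B_1^c}g^2\,dy<\infty$ and
$$\lim_{s\to\infty}\ \sup_x\ \frac1{g(x)}\int_{B_s^c}g(x-y)g(y)^2\,dy=0 .$$
\end{lemma}

\begin{proof}
Let $s$ be large and $y\in B_s$. The local limit theorem gives $\int_{s^2}^\infty p_t(-y)dt\lesssim s^{2-d}\lesssim\int_0^{s^2}p_t(-y)dt$. Hence $g(y)\lesssim\int_0^{s^2}p_t(-y)dt$. Since $\int g(x-y)p_t(-y)dy\le g(x)$, we get
$$\int_{B_s}g\,dy\lesssim s^2,\qquad\int_{B_s}g(x-y)g(y)\,dy\lesssim s^2g(x).$$
Decomposing into dyadic annuli, it remains to show that $\sum_{k\geq 0}4^k\sup_{|y|\ge2^k}g(y)$ is finite. This is clear for Brownian motion. On the lattice, \eqref{split} gives
\begin{equation}\label{pt}
p_t(-y)\lesssim(1+t)^{-d/2}\,\PP(|\xi_{t/2}|\ge|y|/2).
\end{equation}
So the sum is at most $C\int_0^\infty(1+t)^{-d/2}\,\EE|\xi_{t/2}|^2dt$, which is finite because $d\ge5$.
\end{proof}

By Lemma \ref{threeG} and \eqref{dynkin}, as $\lambda\to0$ and uniformly for large $|x|$,
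\begin{equation}\label{linear}
w_\lambda(x)=\lambda\,g*\varphi(x)+o(\lambda)\,g(x).
\end{equation}
Hence $g\lesssim u\lesssim g$ at infinity. If \eqref{ratio} holds, Lemma \ref{threeG} also shows that
$$w(x)/g(x)\longrightarrow\int(q-\Psi(w))\,dy$$
for $w=u$ and for $w=w_\lambda$. The limit is positive for $u$, and is $O(\lambda)$ for $w_\lambda$ as $\lambda\to0$. Convergence in law now follows from \eqref{laplace} and the continuity theorem for Laplace transforms.

For the converse, take $K=\{0,-y\}$, and let $w_\lambda$ and $w'_\lambda$ correspond to $\one_{\{0\}}$ and $\one_{\{-y\}}$. By assumption, $w_\lambda/u$ and $w_\lambda'/u$ have limits at infinity, and these are positive for small $\lambda$ by \eqref{linear}. Also by \eqref{linear}, $w'_\lambda(x)/w_\lambda(x)-g(x+y)/g(x)$ tends to $0$ with $\lambda$, uniformly for large $|x|$. So $g(x+y)/g(x)$ has a limit $f(y)$, and $f(y)f(-y)=1$. If $f(y)>1$, then $g(ny)$ would grow exponentially in $n$, whereas $g$ is bounded. Hence $f=1$, and part (iii) is proved.

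We turn to Corollary \ref{cor}. The Fuk--Nagaev inequality \cite{FN}, applied given the number of steps, provides $\delta>0$ such that
$$\PP(|\xi_{t/2}|\ge r/2)\lesssim t\,\ot(\delta r)+((1+t)/r^2)^d .$$
Use this in \eqref{pt} for $t\le\varepsilon|x|^2$, use the local limit theorem for larger $t$, and let $\varepsilon\to0$. We find that, for a constant $c_d>0$,
$$g(x)=(c_d+o(1))|x|^{2-d}+O(\ot(\delta|x|)).$$
This gives \eqref{ratio} when $\ot(r)=o(r^{2-d})$. In the example it gives $g(x_k)\lesssim m_k$, by \eqref{lacunary}. But $g=\Theta g$ away from $0$, so for fixed $s$ and large $k$,
$$g(x_k)\ge\sum_{|a|<s}\theta(a)g(x_k+a)+m_kg(0).$$
Under \eqref{ratio} this would force $m_k=o(g(x_k))$, a contradiction.

\section{The critical dimension}

In this section $d=4$. We need two lemmas, of which the first is used to prove the second.

\begin{lemma}\label{green}
For $s\ge1$ and $|y|\le s/2$,
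$$\|g\|_{5,s}\lesssim s^{-6/5},\qquad\|g(\cdot-y)-g\|_{5,s}\lesssim s^{-6/5}(|y|/s)^{1/4}.$$
Moreover, $s^2g(s\,\cdot)\to(2\pi^2)^{-1}|\cdot|^{-2}$ in $L^1$ of every annulus as $s\to\infty$.
\end{lemma}

\begin{lemma}\label{critical}
There is $\lambda_0>0$ such that {\rm(B$_5$)} and {\rm(C)} hold for $u$, and for $w_\lambda$ uniformly in $\lambda\in(0,\lambda_0]$.
\end{lemma}

We first deduce part (ii) of the theorem. Let $r=|x|$. By Lemmas \ref{critical} and \ref{profile}, for all these solutions and uniformly,
\begin{equation}\label{four}
w(x)\sim\frac1{2\pi^2}\Big(\frac{\tau(r)}{r^2}+\int_1^{r/2}\tau(s)\,\theta(B(-x,s))\,\frac{ds}s\Big).
\end{equation}
For $w=u$, we have $\tau(s)\sim1/(\kappa\log2s)$. Any bounded range of $s$ contributes $o(D(x))$ to the integral, because $\theta(B(-x,s))$ increases with $s$ and $\int^\infty k_4=\infty$. Since $2\pi^2\kappa=\gamma/2$, we obtain the asymptotics of the hitting probability.

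For $w=w_{\lambda/\log r}$, we have $Q\sim\lambda\op/\log r$. Hence, uniformly for $s=r^v$ with $0\le v\le1$,
$$\kappa\,\tau(s)\log2s=\frac{\lambda\kappa\op\,v}{1+\lambda\kappa\op\,v}+o(1).$$
Insert this in \eqref{four} and divide by $u(x)$. By \eqref{laplace}, this gives the second assertion of (ii). The last one follows since $V_x\le1$.

As for Corollary \ref{cor}, we have $D(x)\lesssim\ot(r/2)\log\log r$. So $\ot=o(1/\rho_4)$ implies $D(x)=o(1/(r^2\log r))$ and $\PP(V_x=1)\to1$. In the example, \eqref{lacunary} gives $D(x_k)\gtrsim m_k\log\log r_k$, which is much larger than $1/(r_k^2\log r_k)$. The range $s\ge r_k^\delta$ contributes only $O(m_k\log(1/\delta))$ to $D(x_k)$. Hence $V_{x_k}\to0$ in probability. This completes the proof of the corollary.

Such starting points are always exceptional. Indeed, the average of $D$ over the lattice points with $r\le|x|\le2r$ is at most $C\ot(r/2)r^{-4}\int_1^rs^4k_4(s)ds=o(1/(r^2\log r))$. So, for every $\theta$ with finite second moments, the exponential limit holds as $x\to\infty$ in a set of density one.

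\subsection{Proof of Lemma \ref{green}}
By \eqref{kernel} and \eqref{split}, $\|p_t\|_5\lesssim t^{-8/5}$ and $\|p_t\|_{5,s/2}\lesssim s^{-2}t^{-3/5}$. Therefore
$$\int_0^{\varepsilon s^2}\|p_t\|_{5,s/2}\,dt\lesssim\varepsilon^{2/5}s^{-6/5},\qquad\int_{s^2}^\infty\|p_t\|_5\,dt\lesssim s^{-6/5},$$
$$\int_{\varepsilon s^2}^\infty\|p_t(\cdot+y)-p_t\|_5\,dt\lesssim\frac{|y|}s\,\varepsilon^{-11/10}s^{-6/5}.$$
Taking $\varepsilon=1$ gives the first bound. Taking $\varepsilon=(|y|/s)^{2/3}$ gives the second one, even with exponent $4/15$. For the convergence, apply the local limit theorem to the times $t\ge\varepsilon s^2$ and let $\varepsilon\to0$. \qed

\subsection{Proof of Lemma \ref{critical}}
For all the solutions considered, $\|q\|_\infty\lesssim Q\lesssim1$. Hence $w\le g*q\lesssim Q\,g*\one_{B_R}$. In particular $\sup w\lesssim Q$, and $w$ vanishes at infinity uniformly in $\lambda$.

\subsubsection{A recursion over scales}
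For $s\ge2R$, put
$$M(s)=Q-\int_{B_s}\Psi(w)\,dy,\qquad E(s)=\int_{B_s}\Big(\frac{|y|}s\Big)^{1/4}(q+\Psi(w))\,dy,$$
$$b(s)=\int_{B_{2s}\setminus B_s}\Psi(w)\,dy,\qquad\beta(s)=\sup_{j\ge0}b(2^js).$$
Note that $M\ge0$ by \eqref{mass}, and that $M(s/2)-M(s)=b(s/2)\lesssim E(s)$. Let
$$\zeta=g*\big((q-\Psi(w))\one_{B_{s/2}}\big),\qquad\hbox{so that}\qquad\zeta-w=g*\big(\Psi(w)\one_{B^c_{s/2}}\big)\ge0 .$$
The function convolved with $g$ in $\zeta$ has integral $M(s/2)$. So Lemma \ref{green} gives $\|\zeta-M(s)g\|_{5,s}\lesssim s^{-6/5}E(s)$, and hence
\begin{equation}\label{upper}
\|w\|_{5,s}\lesssim s^{-6/5}(M(s)+E(s)).
\end{equation}
Fix $L>1$. By Lemma \ref{green} and H\"older's inequality, $\int_{B_{Ls}}g(z-y)dz\le C_Ls^2(s/|y|)^{6/5}$ for $|y|\ge s/2$. Consequently $\int_{B_{Ls}}(\zeta-w)\le C_Ls^2(E(s)+\beta(s))$, and
\begin{equation}\label{close}
\int_{B_{Ls}\setminus B_s}|w-M(s)g|\,dy\le C_L\,s^2(E(s)+\beta(s)).
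\end{equation}
Write $M_k,E_k,b_k,\beta_k$ for the values at $s=2^k$, where $k\ge k_0$ and $2^{k_0}\ge2R$. The definitions and \eqref{upper} give
\begin{equation}\label{rec}
M_{k+1}=M_k-b_k,\qquad E_{k+1}\le2^{-1/4}E_k+b_k,\qquad b_k\lesssim(M_k+E_k)^2 .
\end{equation}
Suppose that $k\to\infty$ and $(E_k+\beta_k)/M_k\to0$, the solution being allowed to vary with $k$. By \eqref{upper}, \eqref{close} and Lemma \ref{green}, $4^kw(2^k\cdot)/M_k$ is bounded in $L^5$ and converges in $L^1$ to $(2\pi^2)^{-1}|\cdot|^{-2}$ on $B_2\setminus B_1$. It therefore converges in $L^2$, and
\begin{equation}\label{riccati}
\frac{b_k}{M_k^2}\longrightarrow\frac\gamma2\int_{B_2\setminus B_1}\frac{dy}{(2\pi^2)^2|y|^4}=\kappa\log2 .
\end{equation}

\subsubsection{Solution of the recursion}\

\smallskip
\noindent{\bf Claim.} {\it There is $\delta_0>0$ with the following property. If $0<M_j\le\delta_0$ and $E_j\le2M_j$ for some $j\ge k_0$, then $E_k\le2M_k$ for all $k\ge j$. Moreover, as $k-j\to\infty$ and uniformly over such solutions,}
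$$\frac{E_k+\beta_k}{M_k}\to0,\qquad\frac1{M_k}=\frac1{M_j}+(\kappa\log2+o(1))(k-j).$$

Put $e_k=E_k/M_k$. If $e_k\le2$ and $\delta_0$ is small, \eqref{rec} gives
$$b_k\lesssim M_k^2,\qquad M_{k+1}\ge0.95\,M_k,\qquad e_{k+1}\le0.9\,e_k+CM_k\le2 .$$
By induction these bounds hold for all $k\ge j$. They imply that $\beta_k\lesssim M_k^2$ and $e_k\lesssim0.9^{k-j}+M_k$. The increments
$$\frac1{M_{k+1}}-\frac1{M_k}=\frac{b_k}{M_kM_{k+1}}$$
are thus bounded. After decreasing $\delta_0$, \eqref{riccati} shows that they are at least $\frac12\kappa\log2$ once $k-j$ is large. Hence $M_k\to0$ and $(E_k+\beta_k)/M_k\to0$ uniformly. By \eqref{riccati} again, the increments tend to $\kappa\log2$. This proves the claim.

\smallskip
Let $w=w_\lambda$ with $\lambda\le\lambda_0$ small. Since $\sup w\lesssim Q$, we have $M_{k_0}=Q+O(Q^2)$ and $E_{k_0}\le Q+O(Q^2)$. So the claim applies with $j=k_0$, and $1/M_{k_0}=1/Q+O(1)$. It follows that $M(s)\sim\tau(s)$ as $s\to\infty$, uniformly in $\lambda$. Property (B$_5$) now follows from \eqref{upper} and $\sup w\lesssim Q$. Property (C) follows from \eqref{close} and Lemma \ref{green}, since $\tau$ is slowly varying uniformly in $Q$.

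Finally, let $w=u$. By \eqref{mass} and \eqref{rec}, $b_k$, $\beta_k$ and $E_k$ tend to $0$. So does $M_k$, for otherwise \eqref{riccati} would contradict $b_k\to0$. Using the case just treated, we get
$$M_k=\int_{|y|\ge2^k}\Psi(u)\,dy\gtrsim\int_{|y|\ge2^k}\Psi(w_{\lambda_0})\,dy\gtrsim\frac1k .$$
If $E_k>2M_k$ for all large $k$, then \eqref{rec} would give $b_k\lesssim E_k^2$ and eventually $E_{k+1}\le0.9\,E_k$. This is incompatible with $E_k>M_k\gtrsim1/k$. Hence the claim applies for some $j$. It gives $M(s)\sim1/(\kappa\log s)\sim\tau(s)$, and (B$_5$) and (C) follow as before. \qed

\end{document}
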